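# The ∞-adic criterion for good reduction of Drinfeld modules, by Gauss's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mornev proved that a Drinfeld module over a discretely valued field has good reduction if and only if J.-K. Yu's ∞-adic representation is unramified. We give a one-page proof. The representation is defined by a skew power series with bounded coefficients. If it is unramified, one coefficient has maximal absolute value, and Gauss's lemma then gives good reduction. We also prove Mornev's two reformulations in terms of isocrystals, and we remove his hypothesis on the residual characteristic.

## 1. The theorem

### Setting

Let $F$ be a global function field over $\mathbb F_q$. Let $\infty$ be a place of degree $d$, with normalized valuation $v_\infty$ and completion $F_\infty$. Let $A\subset F$ be the ring of functions regular outside $\infty$.

Let $K\supset\mathbb F_q$ be a field with a nontrivial discrete valuation, written as an absolute value $|\cdot|$, and let $R$ be its valuation ring. We do not assume that $K$ is complete, and its residue field is arbitrary.

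Let $\phi\colon A\to K\{\tau\}$ be a Drinfeld module of rank $r\ge1$, of generic or special characteristic. Thus $\phi$ is an $\mathbb F_q$-algebra homomorphism with $\deg\phi_a=-rd\,v_\infty(a)$ for $a\neq0$. It has *good reduction* if there is $c\in K^\times$ such that, for every $a\ne0$, the polynomial $c^{-1}\phi_ac$ has coefficients in $R$ and leading coefficient in $R^\times$.

Fix any extension of $|\cdot|$ to an algebraic closure $\overline K$, with valuation ring $\mathcal O$ and residue field $\Omega$. Let $K^s\subset\overline K$ be the separable closure of $K$, and let $\mathbb F\subset K^s$ be the algebraic closure of $\mathbb F_q$. The *inertia group*
$$I\subset\operatorname{Gal}(K^s/K)=\operatorname{Aut}(\overline K/K)$$
consists of the automorphisms that preserve $|\cdot|$ and act trivially on $\Omega$. The field $\mathbb F$ injects into $\Omega$, so $I$ fixes it pointwise. We use the standard fact that the inertia field has the same value group as $K$ [Se, Ch. I, §7]:
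$$\text{if }x\in K^s\text{ is fixed by }I,\text{ then }|x|\in|K|.\tag{1}$$

Let $\overline K((\tau^{-1}))$ be the skew field of series $\sum_{i\le i_0}x_i\tau^i$, with $\tau^ix=x^{q^i}\tau^i$. The degree in $\tau$ is additive on products, and the Galois group acts on the coefficients. Each coefficient of a product is a finite sum of terms $xy^{q^i}$, where $x$ and $y$ are coefficients of the two factors. Hence the *integral* series, those with coefficients in $\mathcal O$, form a subring. Reduction $f\mapsto\tilde f$ is a ring homomorphism from this subring to the skew field $\Omega((\tau^{-1}))$.

### Yu's representation

Choose $u\in\overline K((\tau^{-1}))^\times$ such that
$$\psi_a:=u^{-1}\phi_au\in\mathbb F((\tau^{-1}))\qquad\text{for all }a\in A.\tag{2}$$
The Weil group $W_K$ consists of the automorphisms $\gamma$ that act on $\mathbb F$ as $x\mapsto x^{q^m}$ for some $m\in\mathbb Z$. Yu's representation of $W_K$ is
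$$\rho_\infty(\gamma)=u^{-1}\gamma(u)\,\tau^m.$$
See [Yu, §2], or [M, §§7.3, 9.2], where the letter $u$ denotes our $u^{-1}$. For $\gamma\in I$ we have $m=0$. So $\rho_\infty$ is *unramified*, meaning trivial on $I$, exactly when $I$ fixes $u$. In §2 we construct $u$ and check that this condition does not depend on its choice.

**Theorem.** *The following are equivalent.*

- **(a)** *$\phi$ has good reduction.*
- **(b)** *$\rho_\infty$ is unramified.*
- **(c)** *The Tate module $T(M_\infty)$ is unramified.*
- **(d)** *The isocrystal $M_\infty$ has good reduction.*

Here $M_\infty$ is the completion at $\infty$ of the motive of $\phi$. The definitions needed for (c) and (d) are recalled in §3.

### Previous work

The theorem is due to Mornev, under the additional hypothesis that the constant terms of all $\phi_a$ lie in $R$ ("finite residual characteristic"). The equivalence (a) ⇔ (b) is his main theorem [M, Theorem 1.1.1], and (a) ⇔ (c) ⇔ (d) is its isocrystal form [M, Theorem 9.5.4]. It is the analogue at $\infty$ of the criteria of Takahashi [Ta] and Hartl–Hüsken [HH] at finite places.

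The implication (a) ⇒ (b) goes back to Yu; see also [Zy]. Mornev and Pink [MP] generalize this direction to isocrystals that need not be pure.

The hard implication is (b) ⇒ (a), and the only earlier proof I know is Mornev's. He develops a theory of pure isocrystals over $R$ to pass from (b) to (d). He then descends models of motives along finite extensions, in order to reduce to the case of stable reduction. Finally he applies Drinfeld's Tate uniformization, in the motivic form of Gardeyn [Ga], and a full faithfulness theorem for the $\sigma$-bundles of Hartl and Pink [HP].

### What is new

The new contribution is the proof of (b) ⇒ (a) in §2. It replaces all those steps by one ultrametric estimate, fact (1), and the argument of Gauss's lemma. It finds the good model directly over $K$, and it needs no hypothesis on the residual characteristic.

Section 2 is a complete proof of (a) ⇔ (b). Section 3 adds (c) and (d) by direct computation. We use definitions from [M], but none of its results.

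Two ideas are borrowed. Conjugating $\phi$ inside $\overline K((\tau^{-1}))$ is due to Drinfeld [Dr] and Yu, and the recursion (3) below appears in Zywina [Zy, §2]. The description of $M_\infty$ by skew Laurent series in §3 is a variant of the one in [M, §§7, 9.2].

## 2. Proof of (a) ⇔ (b)

### The series $u$

Fix a nonconstant $t\in A$. Write $\phi_t=\sum_{j=0}^na_j\tau^j$, where $a_n\ne0$ and $n\ge1$, and put $Q=q^n$. Consider a series $u=\sum_{k\ge0}u_k\tau^{-k}$, and set $u_k=0$ for $k<0$. Comparing coefficients of $\tau^{n-k}$ turns the equation $\phi_tu=u\tau^n$ into
$$a_nu_k^{Q}-u_k+\sum_{j=0}^{n-1}a_j\,u_{k-n+j}^{q^j}=0\qquad(k\ge0).\tag{3}$$
The sum involves only $u_i$ with $i<k$, and the equation is separable in $u_k$. So we can solve (3) recursively in $K^s$, with $u_0\ne0$. Fix such a solution. Each $\psi_a=u^{-1}\phi_au$ commutes with $\psi_t=\tau^n$, so its coefficients lie in $\mathbb F_Q$. Thus (2) holds.

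Suppose that $u'$ also satisfies (2), with conjugates $\psi'_a$. Then $x=u^{-1}u'=\sum x_i\tau^i$ satisfies $\tau^nx=x\psi'_t$. Since $\deg\psi'_t=n$, this expresses $x_i^Q$ as an $\mathbb F$-linear combination of the $x_j$ with $j\ge i$. By descending induction all $x_i$ lie in $\mathbb F$. So $I$ fixes $u'$ if and only if it fixes $u$.

For $c\in K^\times$ we may *rescale*, replacing $(\phi,u)$ by $(c^{-1}\phi c,\ c^{-1}u)$. This changes neither $\psi$, nor $\rho_\infty$, nor the isomorphism class of $\phi$.

**Lemma.** *Let $C>0$ be so large that $|a_n|C^Q\ge C$ and $|a_n|C^Q\ge|a_j|C^{q^j}$ for all $j<n$. Then $|u_k|\le C$ for all $k$.*

*Proof.* Otherwise take the first $k$ with $|u_k|>C$. The term $a_nu_k^Q$ then has strictly larger absolute value than every other term of (3), which is impossible. ∎

### (b) ⇒ (a)

Suppose that $I$ fixes $u$. By (1), the nonzero numbers $|u_k|$ lie in the discrete group $|K^\times|$. They are bounded by the Lemma, so they have a maximum. This maximum equals $|c|$ for some $c\in K^\times$. After rescaling by $c$, the series $u$ is integral and $\tilde u\ne0$.

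Let $a\in A$ be nonzero, and consider the identity
$$\phi_a\,u=u\,\psi_a.\tag{4}$$
Its right side is integral. Let $b$ be a coefficient of $\phi_a$ of largest absolute value. If $|b|>1$, multiply (4) on the left by $b^{-1}$ and reduce. The left side becomes a product of two nonzero elements of a skew field, while the right side becomes zero. This is impossible, so $\phi_a\in R\{\tau\}$.

Now reduce (4) itself, to get $\tilde\phi_a\tilde u=\tilde u\tilde\psi_a$. Since $\tilde u\neq0$ and $\psi_a$ has coefficients in $\mathbb F$,
$$\deg\tilde\phi_a=\deg\tilde\psi_a=\deg\psi_a=\deg\phi_a.$$
So the leading coefficient of $\phi_a$ is a unit, and $\phi$ has good reduction. ∎

### (a) ⇒ (b)

After rescaling, $|a_j|\le1=|a_n|$ for all $j$. The Lemma with $C=1$ shows that $u$ is integral. Let $\gamma\in I$, and suppose inductively that $\gamma$ fixes $u_i$ for all $i<k$. Then $\delta=\gamma(u_k)-u_k$ satisfies $a_n\delta^Q=\delta$ by (3). Also $|\delta|<1$, because $\gamma\in I$. Hence $\delta=0$, and so $\gamma$ fixes $u$. ∎

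This completes the proof of (a) ⇔ (b). We also recover [M, Corollary 1.1.2].

**Corollary.** *If $\phi$ does not have potential good reduction, then $\rho_\infty(I)$ is infinite.*

*Proof.* If $\rho_\infty(I)$ is finite, the stabilizer of $u$ in $I$ is closed and of finite index, hence open. It therefore contains $I\cap\operatorname{Gal}(K^s/K')$ for some finite separable extension $K'/K$. Apply (b) ⇒ (a) over $K'$. ∎

**Example.** Let $\phi_t=a_0+g\tau+\tau^2$ with $|a_0|\le1<|g|$. Then (3) gives $|u_0|=1$ and
$$|u_k|=|g|^{\,q^{-2}+q^{-3}+\dots+q^{-k-1}}\qquad(k\ge1).$$
These numbers are bounded but have no maximum. So they cannot all lie in $|K^\times|$, and $\rho_\infty$ is ramified.

## 3. The isocrystal formulations

### Definitions

We recall the definitions from [M, §§3.4, 6.1, 8.3, 9.1]. Write $F_\infty=\kappa((\pi))$, where $\kappa$ is the residue field. For an $\mathbb F_q$-algebra $S$ put
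$$\mathcal A_S=(S\otimes_{\mathbb F_q}\kappa)[[\pi]],\qquad\mathcal B_S=\mathcal A_S[\pi^{-1}].$$
Let $\sigma$ be the continuous endomorphism of these rings that is the $q$-Frobenius on $S$ and fixes $\kappa$ and $\pi$. Put $z=1/t$. Since $\infty$ is the only pole of $t$, we have $F_\infty=\mathbb F_q((z))\otimes_{\mathbb F_q[t]}A$. Therefore
$$\mathcal B_S=S((z))\otimes_{\mathbb F_q((z))}F_\infty=S((z))\otimes_{\mathbb F_q[t]}A,$$
which is finite and free over $S((z))$.

An *isocrystal over $S$* is a finitely generated projective $\mathcal B_S$-module with a $\sigma$-linear endomorphism $\tau$ whose linearization is bijective. If $S$ is a field, then $\mathcal B_S$ is a finite product of fields, so projectivity is automatic. An isocrystal is *pure of slope $\lambda$* if it has an $\mathcal A_S$-lattice $\Lambda$ such that $\tau^{md}\Lambda$ generates $\pi^{m\lambda}\Lambda$, for some integer $m>0$ with $m\lambda\in\mathbb Z$.

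The *motive* of $\phi$ is $M=K\{\tau\}$. On it $K$ and $\tau$ act by left multiplication, and $a\in A$ acts by right multiplication by $\phi_a$. Division by $\phi_t$ shows that $1,\tau,\dots,\tau^{n-1}$ is a $K[t]$-basis of $M$. Put
$$M_\infty=\mathcal B_K\otimes_{K\otimes A}M=K((z))\otimes_{K[t]}M,\qquad M^s=K^s((z))\otimes_{K[t]}M.$$

Let $N$ be a simple isocrystal over $\mathbb F$ that is pure of slope $-1/r$. By the Dieudonné–Manin classification [LRS, Appendix B], $N$ is unique up to isomorphism. We use this fact only to know that the next definition does not depend on $N$. The *Tate module* is
$$T(M_\infty)=\operatorname{Hom}_{\mathcal B_{\mathbb F}\{\tau\}}(N,M^s).$$
An element $\gamma\in I$ acts on $M^s$ through $K^s$, and on $T(M_\infty)$ by $f\mapsto\gamma\circ f$. Condition (c) says that this action on $T(M_\infty)$ is trivial.

Condition (d) says that $M_\infty$ has a *model*. This is a $\tau$-stable $\mathcal B_R$-submodule $\mathcal M$ that is an isocrystal over $R$ and satisfies $\mathcal B_K\otimes_{\mathcal B_R}\mathcal M=M_\infty$.

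### The series $u$ trivializes $M^s$

We have $\deg\psi_a=-rd\,v_\infty(a)$. So $\psi$ extends to $F$, and then by continuity to a homomorphism $F_\infty\to\mathbb F_Q((\tau^{-1}))$ satisfying the same degree formula.

For a field $S$ with $\mathbb F_Q\subset S\subset K^s$, let $P_S\subset\overline K((\tau^{-1}))$ be the set of series with coefficients in $S$. Let $\tau$ act on $P_S$ by left multiplication. Let $x\in F_\infty$ and $\sum s_iz^i\in S((z))$ act by
$$x\cdot y=y\,\psi_x,\qquad\Big(\sum s_iz^i\Big)\cdot y=\sum s_i\,y\,\tau^{-ni}.$$
These two actions commute and agree on $\mathbb F_q((z))$. So $P_S$ is a $\mathcal B_S$-module, and $\tau$ is $\sigma$-linear. The elements $1,\tau,\dots,\tau^{n-1}$ form an $S((z))$-basis. More generally,
$$y,\ \tau y,\ \dots,\ \tau^{n-1}y\ \text{ is an }S((z))\text{-basis for every nonzero }y\in P_S.\tag{5}$$
Indeed, the degrees of these $n$ elements are distinct modulo $n$, and nonzero scalars in $S((z))$ change degrees by multiples of $n$.

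By (5), $P_S$ is a simple isocrystal over $S$. The series of degree at most $0$ form a lattice $\Lambda\subset P_{\mathbb F}$ with $\tau^{rd}\Lambda=\pi^{-1}\Lambda$. We may therefore take $N=P_{\mathbb F}$.

The map $M\to P_{K^s}$, $y\mapsto yu$, commutes with $K$ and $\tau$, and also with $A$ by (4). By (5), it extends to an isomorphism of isocrystals
$$\alpha\colon M^s\xrightarrow{\ \sim\ }P_{K^s},\qquad\alpha(\tau^j)=\tau^ju.$$
Each $\gamma\in I$ acts on both sides, semilinearly over $K^s((z))$. Testing on the basis $(\tau^j)$ of $M^s$ gives
$$\gamma(u)=u\iff\gamma\alpha=\alpha\gamma.\tag{6}$$

We will also use the operator $\Theta=z\tau^n$, which acts on each of these isocrystals. On $P_S$ it is $y\mapsto\tau^ny\tau^{-n}$, so it raises every coefficient to the $Q$-th power.

### (b) ⇔ (c)

Let $f\in T(M_\infty)$. The map $\alpha f$ commutes with $\Theta$, so it sends the $\Theta$-fixed basis $(\tau^j)$ of $N$ into $P_{\mathbb F_Q}$. Hence $\alpha f(N)\subset P_{\mathbb F}$, which $I$ fixes pointwise. If $\gamma\in I$ fixes $u$, then (6) gives $\alpha\gamma f=\gamma\alpha f=\alpha f$. Thus $\gamma f=f$.

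Conversely, suppose that $\gamma\in I$ fixes the element $\alpha^{-1}|_N$ of $T(M_\infty)$. Then the semilinear maps $\gamma\alpha^{-1}$ and $\alpha^{-1}\gamma$ agree on the basis $(\tau^j)$ of $P_{K^s}$, so they are equal. By (6), $\gamma$ fixes $u$. ∎

### (a) ⇒ (d)

First note that $R((z))$ is a principal ideal domain. In a nonzero ideal, choose an element whose lowest coefficient has the largest possible absolute value. Long division shows that it generates the ideal.

After rescaling, $\phi(A)\subset R\{\tau\}$ and $a_n\in R^\times$. Then $R\{\tau\}$ is free over $R[t]$ with basis $1,\dots,\tau^{n-1}$. So
$$\mathcal M=R((z))\otimes_{R[t]}R\{\tau\}$$
is a finitely generated $\tau$-stable $\mathcal B_R$-submodule of $M_\infty$, whose base change to $\mathcal B_K$ is $M_\infty$. In this basis the matrix of $\tau$ is a companion matrix with determinant $\pm(t-a_0)/a_n$. This is a unit of $R((z))$, so the linearization of $\tau$ is bijective.

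The ring $\mathcal B_R=R((\pi))\otimes_{\mathbb F_q}\kappa$ is finite étale over the principal ideal domain $R((\pi))$, so it is a finite product of Dedekind domains. The module $\mathcal M\subset M_\infty$ is torsion-free, hence projective. Thus $\mathcal M$ is a model. ∎

### (d) ⇒ (b)

Let $\mathcal M$ be a model. It is finitely generated and projective over $R((z))$, hence free. Choose a basis $e$. This is also a $K^s((z))$-basis of $M^s$, and $I$ fixes it. For $m\ge1$, the matrix $B_m$ of $\Theta^m$ in this basis lies in $\mathrm{GL}_n(R((z)))$.

Let $X\in\mathrm{GL}_n(K^s((z)))$ be the matrix of $\alpha$ in the bases $e$ and $(\tau^j)$, and put $Y=X^{-1}$. Write $X^{(m)}=\sigma^{nm}(X)$ for the result of raising all coefficients to the power $Q^m$. Since $\alpha$ commutes with $\Theta$,
$$X^{(m)}=XB_m,\qquad Y^{(m)}=B_m^{-1}Y.\tag{7}$$

Choose $h\ge0$ such that $X$ and $Y$ have poles of order at most $h$ at $z=0$. Then $B_m=YX^{(m)}$ and $B_m^{-1}=Y^{(m)}X$ have poles of order at most $2h$, for every $m$. Write $X=\sum X_kz^k$, and let $|X_k|$ be the largest absolute value of an entry of $X_k$. The coefficients of $B_m$ lie in $R$, so (7) gives
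$$|X_k|^{Q^m}\le\max_{-h\le i\le k+2h}|X_i|\qquad(k\ge-h,\ m\ge1).$$
The right side does not depend on $m$, so $|X_k|\le1$. The same argument applies to $Y$. Hence $X\in\mathrm{GL}_n(\mathcal O((z)))$.

For $\gamma\in I$, the matrix $Z=\gamma(X)Y$ therefore has coefficients in $\mathcal O$ and reduces to the identity. By (7) and $\gamma(B_1)=B_1$, we have $Z^{(1)}=Z$, so these coefficients lie in $\mathbb F_Q$. Since $\mathbb F_Q$ injects into $\Omega$, we get $Z=1$. Thus $\gamma$ commutes with $\alpha$, and it fixes $u$ by (6). ∎

This completes the proof of the theorem.
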